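\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Stochastic comparisons for the stochastic heat equation:\\
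counterexamples and a short proof of a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}
\begin{center}
\begin{minipage}{5in}
\footnotesize \textbf{Abstract:}
Chen and Kim stated two stochastic comparison theorems for the equation
\[
\left(\frac{\partial}{\partial t}-\frac12\Delta\right)u(t,x)=\rho(u(t,x))\,\dot M(t,x)
\]
on $\R^d$, one in the coefficient $\rho$ and one in the spatial correlation of the noise $\dot M$. We show that both are false as stated, already for two-point moments. We then give a short proof of their full conclusions, for rough initial data and under Dalang's condition, when a convex function lies between the two nonnegative coefficients or when the noise is white. This covers comparison with the parabolic Anderson model in both directions. Every nonconvex coefficient gives a counterexample to each theorem. The proof uses one monotone approximation of the equation and one maximum principle.
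\end{minipage}
\end{center}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}\label{S:Intro}

The subject of this paper is the comparison in law of solutions to the stochastic heat equation
\begin{align}\label{E:SHE}
\begin{cases}
\displaystyle\left(\frac{\partial}{\partial t}-\frac12\Delta\right)u(t,x)=\rho(u(t,x))\,\dot M(t,x), & t>0,\ x\in\R^d,\\
\quad u(0,\cdot)=\mu .
\end{cases}
\end{align}
The following conventions apply throughout. A \emph{coefficient} $\rho$ is a Lipschitz function with $\rho(0)=0$. The noise is centered and Gaussian with covariance $\delta_0(t-s)f(x-y)$. Its \emph{correlation} $f$ is a nonzero, nonnegative, nonnegative definite measure whose Fourier transform obeys Dalang's condition
\begin{align}\label{E:Dalang}
\Upsilon(\beta):=(2\pi)^{-d}\int_{\R^d}\frac{\hat f(\ud\xi)}{\beta+|\xi|^2}<\infty,\qquad\beta>0 .
\end{align}
The initial datum $\mu$ is a nonnegative measure with $\int e^{-a|x|^2}\mu(\ud x)<\infty$ for every $a>0$. Let $G(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$, let $P_t$ be convolution with $G(t,\cdot)$, and put $J_0(t,\cdot)=P_t\mu$. A solution is an adapted random field such that
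\begin{align}\label{E:mild}
u(t,x)=J_0(t,x)+\int_0^t\!\int_{\R^d}G(t-s,x-y)\rho(u(s,y))\,M(\ud s,\ud y),
\end{align}
with the stochastic integral of \cite{Dalang99,Walsh}.

Let $u_1$ and $u_2$ start from the same $\mu$, with $u_\ell$ having coefficient $\rho_\ell$ and correlation $f_\ell$. Chen and Kim \cite{CK20} consider two scenarios:
\begin{enumerate}[(S-1)]
\item $f_1=f_2$, and on $\R_+=[0,\infty)$ either $\rho_1\ge\rho_2\ge0$ or $\rho_1\le\rho_2\le0$;
\item $\rho_1=\rho_2$ and $f_1\ge f_2$.
\end{enumerate}
Their main results, Theorems 1.5 and 1.6 of \cite{CK20},\footnote{All references to \cite{CK20} are to the arXiv text of December 2019. The abstract of the journal version announces the same results; we have not checked the text of that version.} assert that in either scenario $u_1$ dominates $u_2$ on a large class of functionals; see \eqref{E:CK} below. One instance is
\begin{align}\label{E:TwoPoint}
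\E[u_1(t,x)u_1(t,y)]\ge\E[u_2(t,x)u_2(t,y)].
\end{align}

\emph{These two theorems cannot be proved in the stated generality, because \eqref{E:TwoPoint} can fail in both scenarios.} The reason is that a stronger noise may drive $u(\cdot,x)$ to a zero of $\rho$ before it has had time to become correlated with $u(\cdot,y)$. Examples \ref{Ex:S1} and \ref{Ex:S2} make this precise. We therefore prove the theorems under an additional hypothesis, and show in what sense it is needed. No restriction is added on the initial data or on the functionals. For instance, the following remain true for every correlation.
\begin{enumerate}[(E-1)]
\item If $0\le\lambda z\le\rho(z)\le\lambda'z$ on $\R_+$, then all joint moments, even central moments and Laplace transforms of $u$ lie between those of the parabolic Anderson models with coefficients $\lambda z$ and $\lambda'z$.
\item If $\rho$ is nonnegative and convex, then the same quantities increase with $f$.
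\end{enumerate}

\medskip
Comparisons of this type go back to Cox, Fleischmann and Greven \cite{CFG96}, who treated interacting diffusions driven by \emph{independent} Brownian motions. Joseph, Khoshnevisan and Mueller \cite{JKM17} deduced a moment comparison for space-time white noise. A recent comparison for branching noise is \cite[Proposition 6.6]{LXY26}. Foondun, Joseph and Li \cite{FJL18}, for Riesz kernels, and then Chen and Kim \cite{CK20} applied the method to \emph{correlated} Brownian motions. Its key step does not survive this change; see Remark \ref{R:Gap}. We know of no earlier mention of this.

The argument of \cite{CK20} approximates, in turn, the initial datum, the noise, the Laplacian, the space variable, the coefficient (twice) and the index set, and then uses Trotter's formula. The arguments of \cite{JKM17,FJL18} require local limit theorems. Here \eqref{E:SHE} is approximated once, by a scheme that keeps the exact heat kernel. One contraction estimate then handles singular noise and rough initial data together.

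Several ideas are borrowed. Deducing comparison from propagation of convexity is the method of \cite{CFG96,EKJS98,BR06}, and differentiating the backward equation to obtain convexity appears in \cite{BGW96}. Placing a convex coefficient between the two given ones, and passing an order through a time discretization, are ideas of Pag\`es \cite{Pages} and Jourdain and Pag\`es \cite{JP22,JP23}. Proposition 3.3 of \cite{JP23}, on the necessity of convexity for the two-time convex order of scalar diffusions, is a relative of our Theorem \ref{T:Fail}. A different positivity-preserving splitting scheme is studied in \cite{BCU23}. Ours splits the heat kernel by a minorization, as is done for Markov chains \cite{Nummelin}, and its error is measured by a relaxed upper limit in the spirit of \cite{BS91}.

\subsection{Statement of the main results}

We use the test functions of \cite{CK20}.

\begin{definition}
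The class $C^{2,v}_p$ consists of the $C^2$ functions $g:\R_+^m\to\R_+$, $m\ge1$, whose gradient grows at most polynomially and which satisfy $D_iD_jg\ge0$ for all $i,j$. The subclass $C^{2,v}_{p,+}$ is defined by $D_ig\ge0$ for all $i$. The subclass $C^{2,v}_{b,-}$ is defined by $D_ig\le0$ for all $i$, together with boundedness of the derivatives of order at most two.
\end{definition}

The conclusion asserted in \cite{CK20} reads as follows. For $0<t_1<\dots<t_n$ and finite lists $\mathbf x_1,\dots,\mathbf x_n$ of points of $\R^d$,
\begin{align}\label{E:CK}
\E\prod_{i=1}^n g_i\big(u_1(t_i,\mathbf x_i)\big)\ge\E\prod_{i=1}^n g_i\big(u_2(t_i,\mathbf x_i)\big)
\end{align}
whenever all the $g_i$ are in $C^{2,v}_{p,+}$, or all are in $C^{2,v}_{b,-}$, or $n=1$ and $g_1\in C^{2,v}_p$.

Our positive result lets the coefficient and the correlation vary together, and does not require a product form.

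\begin{theorem}[Comparison]\label{T:Main}
Suppose that there are a coefficient $\rho$ and a correlation $f$ with
\[
\rho_1\ge\rho\ge\rho_2\ge0\quad\text{on $\R_+$},\qquad f_1\ge f\ge f_2,
\]
for which one of the following holds:
\begin{enumerate}
\item[{\rm(H-1)}] $\rho$ is convex on $\R_+$;
\item[{\rm(H-2)}] $d=1$ and $f$ is a multiple of $\delta_0$.
\end{enumerate}
Then, for all $(t_1,x_1),\dots,(t_m,x_m)\in(0,\infty)\times\R^d$ and $g\in C^{2,v}_p$,
\[
\E\,g\big(u_1(t_1,x_1),\dots,u_1(t_m,x_m)\big)\ge\E\,g\big(u_2(t_1,x_1),\dots,u_2(t_m,x_m)\big).
\]
\end{theorem}

\begin{corollary}\label{C:CK}
All the inequalities \eqref{E:CK} hold
\begin{enumerate}[(1)]
\item under {\rm(S-1)}, if a convex function lies between $|\rho_2|$ and $|\rho_1|$ on $\R_+$, or if the noise is space-time white;
\item under {\rm(S-2)}, if the common coefficient $\rho$ does not change sign on $\R_+$, and either $|\rho|$ is convex there or $f_2$ is a multiple of $\delta_0$.
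\end{enumerate}
\end{corollary}

We say that \emph{comparison fails} if \eqref{E:TwoPoint} is false for some $t,x,y$ and some initial datum with a bounded Lipschitz density.

\begin{theorem}[Necessity of convexity]\label{T:Fail}
Let $\rho$ be a coefficient.
\begin{enumerate}[(1)]
\item Suppose that $\rho$ is nonnegative and not convex on $\R_+$. For every continuous correlation function $f$ there are $\theta>0$ and a coefficient $\rho_1\ge\rho_2:=\rho$ such that comparison fails with $f_1=f_2=\theta f$.
\item Suppose that $\rho$ changes sign on $\R_+$, or that $|\rho|$ is not convex there. Then there are continuous correlation functions $f_1\ge f_2$ such that comparison fails with $\rho_1=\rho_2=\rho$.
\end{enumerate}
\end{theorem}

The factor $\theta$ can be absorbed into the coefficients, so Theorem 1.5 of \cite{CK20} is false for every continuous $f$. Together, Corollary \ref{C:CK} and Theorem \ref{T:Fail} give two characterizations. A coefficient $\rho_2\ge0$ satisfies \eqref{E:CK} in all instances of (S-1) if and only if it is convex. A coefficient $\rho$ satisfies \eqref{E:CK} in all instances of (S-2) if and only if $\rho$ or $-\rho$ is nonnegative and convex. We do not decide whether convexity can be dropped in (S-1) for a given singular correlation other than a multiple of $\delta_0$, such as a Riesz kernel.

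\bigskip
{\bf\noindent Correlated diffusions.} Theorem \ref{T:Main} will be reduced to a finite-dimensional statement without drift. It is phrased in terms of the directionally convex order; see \cite[Section 3.12]{MS02}.

\begin{definition}
Let $\calD_m$ be the set of $g\in C^\infty(\R^m)$ such that every derivative of order at least one is bounded and $D_iD_jg\ge0$ for all $i,j$. For two families $\xi=(\xi_a)$ and $\eta=(\eta_a)$ of integrable random variables with the same index set, write $\xi\succeq\eta$ if
\[
\E\,g(\xi_{a_1},\dots,\xi_{a_m})\ge\E\,g(\eta_{a_1},\dots,\eta_{a_m})
\]
for all $m$, all indices $a_1,\dots,a_m$ and all $g\in\calD_m$.
\end{definition}

\begin{theorem}\label{T:SDE}
Let $\rho_1\ge\rho\ge\rho_2\ge0$ be Lipschitz functions on $\R$, and let $\gamma^{(1)},\gamma,\gamma^{(2)}$ be $m\times m$ covariance matrices with $\gamma^{(1)}_{ij}\ge\gamma_{ij}\ge\gamma^{(2)}_{ij}\ge0$ for all $i,j$. Assume that $\rho$ is convex or that $\gamma$ is diagonal. For $\ell=1,2$ let
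\[
\ud X^{(\ell)}_i=\rho_\ell\big(X^{(\ell)}_i\big)\,\ud B^{(\ell)}_i,\qquad 1\le i\le m,
\]
where $B^{(\ell)}$ is a Brownian motion with covariance matrix $\gamma^{(\ell)}$, independent of $X^{(\ell)}(0)\in L^2(\Omega)$. If $X^{(1)}(0)\succeq X^{(2)}(0)$, then $X^{(1)}(t)\succeq X^{(2)}(t)$ for every $t>0$.
\end{theorem}

\subsection{Outline of the paper}
Section \ref{S:Pre} collects a heat kernel estimate and the elementary properties of $\succeq$. Section \ref{S:Approx} constructs the scheme and deduces Theorem \ref{T:Main} and Corollary \ref{C:CK} from Theorem \ref{T:SDE}, which is proved in Section \ref{S:SDE}. Section \ref{S:Ex} contains the counterexamples and the proof of Theorem \ref{T:Fail}, and can be read first.

\section{Notation and preliminaries}\label{S:Pre}

We write $\Norm{\cdot}_p$ for the norm of $L^p(\Omega)$. The only result about \eqref{E:SHE} that the proofs of our theorems take from the literature is well-posedness.

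\begin{theorem}[\cite{CK19} and {\cite[Theorem 1.7]{CH19}}]\label{T:WP}
Equation \eqref{E:SHE} has a unique random field solution. For all $p\ge2$ and $T>0$ it satisfies $\Norm{u(t,x)}_p\le C_{p,T}J_0(t,x)$ on $(0,T]\times\R^d$.
\end{theorem}

We take all coefficients in \eqref{E:SHE} to vanish on $(-\infty,0]$. Nothing is lost: by Lemma \ref{L:Conv} the resulting solution is nonnegative, so it is also the solution for any other extension of $\rho|_{\R_+}$. A coefficient that is nonnegative and convex on $\R_+$ is then convex on $\R$.

For a deterministic or random function $\Psi$ on $\R^d$, define the seminorm
\[
\Norm{\Psi}_f^2:=\iint\Norm{\Psi(y)}_2\Norm{\Psi(y-z)}_2\,\ud y\,f(\ud z).
\]
The isometry for Walsh integrals and the Cauchy--Schwarz inequality give
\begin{align}\label{E:Iso}
\Norm{\iint\Phi(s,y)\,M(\ud s,\ud y)}_2^2\le\int\Norm{\Phi(s,\cdot)}_f^2\,\ud s .
\end{align}
Put
\[
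k(r):=\int G(r,z)f(\ud z)=(2\pi)^{-d}\int e^{-r|\xi|^2/2}\hat f(\ud\xi),\qquad
k_t(s):=k\big(s\wedge(t-s)\big)\one_{\{0<s<t\}} .
\]
The function $k$ is nonincreasing and $\int_0^\infty e^{-2\beta r}k(r)\,\ud r=2\Upsilon(4\beta)$. Thus $k$ is integrable near $0$, and $rk(r)\to0$ as $r\to0$. Since $t-s\ge s\wedge(t-s)$,
\begin{align}\label{E:kt}
\int_0^te^{2\beta s}k_t(s)\,\ud s\le4\Upsilon(4\beta)\,e^{2\beta t},
\end{align}
and $\Upsilon(4\beta)\to0$ as $\beta\to\infty$.

For $0<s<t$ let
\[
\nu^{t,x}_s(\ud y):=G(t-s,x-y)J_0(s,y)\,\ud y,\qquad\text{and let}\quad\nu^{t,x}_t:=J_0(t,x)\,\delta_x .
\]
We identify an absolutely continuous measure with its density, and $P_0$ is the identity. The next estimate rests on the Brownian bridge identity, a standard tool for rough initial data \cite{CD15,CH19}.

\begin{lemma}\label{L:Bridge}
For a finite measure $\nu\ge0$ and $r>0$ we have $\Norm{P_r\nu}_f^2\le\nu(\R^d)^2\,k(2r)$. For $0<s\le t$ and $h\ge0$, with $h>0$ if $s=t$,
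\[
\Norm{P_h\nu^{t,x}_s}_f^2\le J_0(t,x)^2\,k\big(2h+s\wedge(t-s)\big).
\]
\end{lemma}

\begin{proof}
We have $\Norm{P_r\nu}_f^2=\iint P_{2r}f(z-z')\,\nu(\ud z)\nu(\ud z')$. The nonnegative definite function $P_{2r}f$ is largest at $0$, where it equals $k(2r)$. This proves the first claim. For the second, put $r=s(t-s)/t$. The identity
\[
G(t-s,x-y)\,G(s,y-z)=G(t,x-z)\,G\big(r,\,y-z-\tfrac st(x-z)\big)
\]
shows that $\nu_s^{t,x}=P_r\nu$ for a measure $\nu$ of mass $J_0(t,x)$; this is trivially true for $s=t$ as well. Apply the first claim to $P_{h+r}\nu$ and use $2r\ge s\wedge(t-s)$.
\end{proof}

\begin{lemma}\label{L:Order}
\begin{enumerate}[(1)]
\item The relation $\succeq$ passes to coordinatewise limits in $L^1(\Omega)$.
\item The relation $\xi\succeq\eta$ persists if we adjoin to the two families coordinates of the form $b+\sum_ab_a\xi_a$ and $b+\sum_ab_a\eta_a$, respectively, where $b$ and $b_a\ge0$ are constants and the series converge in $L^1(\Omega)$.
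\item If $\xi\succeq\eta$ are $\R_+^m$-valued and have all moments, then $\E g(\xi)\ge\E g(\eta)$ for all $g\in C^{2,v}_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Functions in $\calD_m$ are Lipschitz, which gives (1). Composition with an affine map whose matrix has nonnegative entries preserves $\bigcup_m\calD_m$. This gives (2) for finite sums, and (1) extends it to series.

For (3), let $\pi_N$ be the projection of $\R^m$ onto $[0,N]^m$ and put
\[
g_N(z):=g(\pi_Nz)+\Big(\max_{[0,N]^m}|\nabla g|\Big)\sum_{i=1}^m\dist(z_i,[0,N]).
\]
This function is Lipschitz and convex in each variable, and its mixed second differences in two distinct variables are nonnegative. Its mollifications therefore lie in $\calD_m$ and converge uniformly, so $\E g_N(\xi)\ge\E g_N(\eta)$. On $\R_+^m$ the last term vanishes unless $|z|>N$. Hence $g_N\to g$ there, with a polynomial bound independent of $N$, and dominated convergence applies.
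\end{proof}

\section{A monotone approximation and the proof of Theorem \ref{T:Main}}\label{S:Approx}

In Steps 1 and 2, $\rho$ is any coefficient, $L>0$ is a Lipschitz constant for it, and $f$ is any correlation.

\subsection{Step 1 (Splitting the heat kernel)}

Fix $h>0$, put $s_j=jh$, and partition $\R^d$ into half-open cubes $Q$ of side $\sqrt h$. For a measure $\nu$ let $\Pi\nu$ be the function equal to $\nu(Q)/|Q|$ on each $Q$. If $x,y\in Q$, then $|x-y|^2\le dh$, so $G(h,x-y)\ge c/|Q|$ with $c:=(2\pi e)^{-d/2}$. Therefore
\begin{align}\label{E:Minor}
c\,\Pi\nu\le P_h\nu\qquad\text{for all $\nu\ge0$.}
\end{align}
We let the noise act only on the part $c\,\Pi$ of $P_h$.

Consider the Brownian motions $B_Q(s):=M([0,s]\times Q)/|Q|$, and start from $V_1:=J_0(h,\cdot)$. Given $V_j$, let $Z_{j,Q}$ be its average over $Q$, and solve the scalar equations
\begin{align}\label{E:Cell}
X_{j,Q}(s)=Z_{j,Q}+\frac1c\int_{s_j}^s\rho(X_{j,Q}(r))\,\ud B_Q(r),\qquad s_j\le s\le s_{j+1}.
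\end{align}
With $Y_{j,Q}:=X_{j,Q}(s_{j+1})$, define
\begin{align}\label{E:Scheme}
V_{j+1}:=(P_h-c\,\Pi)V_j+c\sum_QY_{j,Q}\one_Q .
\end{align}
Since $\rho(0)=0$, equation \eqref{E:Cell} preserves nonnegativity, and it also preserves the mean. By \eqref{E:Minor} and induction, $V_j\ge0$ and $\E V_j=J_0(s_j,\cdot)$. In particular, the series over $Q$ below converge absolutely in $L^1(\Omega)$.

Rewrite \eqref{E:Scheme} as
$V_{j+1}=P_hV_j+\sum_Q\one_Q\int_{s_j}^{s_{j+1}}\rho(X_{j,Q})\,\ud B_Q$
and iterate. This gives
\begin{align}\label{E:Duhamel}
V_n(x)=J_0(s_n,x)+\sum_{j=1}^{n-1}\sum_Q\int_{s_j}^{s_{j+1}}\!\!\int_Q\Phi_{n,x}(s,y)\,M(\ud s,\ud y),
\end{align}
where
\begin{align}\label{E:Phi}
\Phi_{n,x}(s,y):=\frac{P_{s_n-s_{j+1}}\one_Q(x)}{|Q|}\,\rho(X_{j,Q}(s))
\quad\text{for $(s,y)\in[s_j,s_{j+1})\times Q$, $1\le j<n$,}
\end{align}
and $\Phi_{n,x}:=0$ elsewhere.

By \eqref{E:Minor} applied to a point mass and by Lemma \ref{L:Bridge}, $\Var B_Q(1)\le c^{-2}k(2h)$. It\^o's isometry and Gronwall's lemma then give
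\begin{align}\label{E:Small}
\Norm{X_{j,Q}(s)-Z_{j,Q}}_2\le\epsilon_h\Norm{Z_{j,Q}}_2,\qquad
\epsilon_h^2:=\exp\big(c^{-4}L^2h\,k(2h)\big)-1 .
\end{align}
Note that $\epsilon_h\to0$ as $h\to0$. From now on $h$ is so small that $\epsilon_h\le1$. Put $A:=4L/c^2$ and use \eqref{E:kt} to fix $\beta>0$ such that
\begin{align}\label{E:beta}
A^2\int_0^te^{2\beta s}k_t(s)\,\ud s\le e^{2\beta t}\qquad\text{for all $t>0$.}
\end{align}

\begin{lemma}\label{L:Bound}
For all $n\ge1$, $x\in\R^d$ and $s>0$,
\[
\Norm{V_n(x)}_2\le2e^{\beta s_n}J_0(s_n,x)\qquad\text{and}\qquad
\Norm{\Phi_{n,x}(s,\cdot)}_f^2\le A^2e^{2\beta s}J_0(s_n,x)^2\,k_{s_n}(s).
\]
\end{lemma}

\begin{proof}
The case $n=1$ is clear. Assume the first bound for all $j<n$. Take $(s,y)\in[s_j,s_{j+1})\times Q$ with $1\le j<n$. By \eqref{E:Small}, Minkowski's inequality and \eqref{E:Minor},
\[
\Norm{\rho(X_{j,Q}(s))}_2\le4Le^{\beta s}\,\Pi J_0(s_j,\cdot)(y')\le\frac{4L}{c}e^{\beta s}J_0(s_{j+1},y')\qquad\text{for every $y'\in Q$.}
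\]
Integrate this over $y'\in Q$ against the kernel of $P_{s_n-s_{j+1}}$ at $x$, and use \eqref{E:Minor} once more:
\[
\Norm{\Phi_{n,x}(s,y)}_2\le\frac{4L}{c}e^{\beta s}\,\Pi\nu^{s_n,x}_{s_{j+1}}(y)\le Ae^{\beta s}P_h\nu^{s_n,x}_{s_{j+1}}(y).
\]
Since $2h+s_{j+1}\wedge(s_n-s_{j+1})\ge s\wedge(s_n-s)$, Lemma \ref{L:Bridge} gives the second bound. In particular, the double sum in \eqref{E:Duhamel} is the Walsh integral of $\Phi_{n,x}$. By \eqref{E:Iso} and \eqref{E:beta}, its $L^2(\Omega)$ norm is at most $e^{\beta s_n}J_0(s_n,x)$. This gives the first bound.
\end{proof}

\subsection{Step 2 (Convergence)}

\begin{lemma}\label{L:Conv}
Let $t>0$ and $x\in\R^d$. Then $V_n(x')\to u(t,x)$ in $L^2(\Omega)$ as $h\to0$, $nh\to t$ and $x'\to x$. In particular, $u(t,x)\ge0$ a.s.
\end{lemma}

\begin{proof}
Let $\calE(t,x)$ be the upper limit of $\Norm{V_n(x')-u(t,x)}_2$ as $(h,nh,x')\to(0,t,x)$. Fix $T>0$. By Theorem \ref{T:WP} and Lemma \ref{L:Bound}, there is a smallest constant $N\in[0,\infty)$ such that
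\[
\calE(t,x)\le Ne^{\beta t}J_0(t,x)\qquad\text{on $(0,T]\times\R^d$.}
\]
We show that $N=0$. Fix $(t,x)$ in this set and a sequence $(h,n,x')$ that attains $\calE(t,x)$. All limits below are taken along this sequence. Let
\[
\Phi(s,y):=G(t-s,x-y)\rho(u(s,y))\one_{\{s<t\}},\qquad
R_h(s):=\Norm{\Phi_{n,x'}(s,\cdot)-\Phi(s,\cdot)}_f^2 .
\]
By \eqref{E:mild}, \eqref{E:Duhamel}, \eqref{E:Iso} and the continuity of $J_0$, we have $\calE(t,x)^2\le\limsup\int R_h(s)\,\ud s$.

Fix $s\in(0,t)$ and $y\in\R^d$, and let $(s,y)\in[s_j,s_{j+1})\times Q$. Then $s_j\to s$ and $Q$ shrinks to $y$. The fraction in \eqref{E:Phi}, evaluated at $x'$, tends to $G(t-s,x-y)$. Moreover,
\[
\Norm{X_{j,Q}(s)-u(s,y)}_2\le\epsilon_h\Norm{Z_{j,Q}}_2+\sup_{y'\in Q}\Norm{V_j(y')-u(s,y)}_2,
\]
and the upper limit of the right side is at most $\calE(s,y)$. Hence
\begin{align}\label{E:Pointwise}
\limsup\Norm{\Phi_{n,x'}(s,y)-\Phi(s,y)}_2\le LNe^{\beta s}\,G(t-s,x-y)J_0(s,y).
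\end{align}

We integrate \eqref{E:Pointwise} first in space. For $0<b\le1$ we have $|y-z|^2\ge b(|z|^2/2-|y|^2)$. So $J_0(r,y)\le C_ae^{a|y|^2}$ for every $a>0$, locally uniformly in $r>0$. For fixed $s\in(0,t)$, the fraction in \eqref{E:Phi} is eventually bounded by a fixed Gaussian function of $y$. By Lemma \ref{L:Bound}, \eqref{E:Small} and Theorem \ref{T:WP}, the same is then true of $\Norm{\Phi_{n,x'}(s,y)-\Phi(s,y)}_2$. Gaussian functions have finite seminorm $\Norm{\cdot}_f$, so the reverse Fatou lemma and Lemma \ref{L:Bridge} yield
\[
\limsup R_h(s)\le L^2N^2e^{2\beta s}J_0(t,x)^2\,k_t(s).
\]
This also holds for $s>t$, where $R_h(s)$ is eventually zero.

Next we integrate in time. By Lemmas \ref{L:Bridge} and \ref{L:Bound} and Theorem \ref{T:WP}, $R_h\le C(k_{s_n}+k_t)$. These functions are supported in a bounded interval and are uniformly integrable, because $k$ is integrable near $0$. The reverse Fatou lemma applies again, and \eqref{E:beta} gives
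\[
\calE(t,x)\le\frac LA\,Ne^{\beta t}J_0(t,x).
\]
Since $L/A=c^2/4<1$, the minimality of $N$ forces $N=0$.
\end{proof}

\subsection{Step 3 (Proof of Theorem \ref{T:Main} and Corollary \ref{C:CK})}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Run the scheme with the same $h$ for $(\rho_1,f_1)$ and $(\rho_2,f_2)$, and mark the results by superscripts. The operator $S:=P_h-c\,\Pi$ is positive by \eqref{E:Minor}, and \eqref{E:Scheme} gives
\[
V^{(\ell)}_n=S^{n-1}V_1+c\sum_{j<n}\sum_QY^{(\ell)}_{j,Q}\;S^{n-1-j}\one_Q .
\]
Thus $V_n^{(\ell)}(x)$ and $Z^{(\ell)}_{n,Q}$ are affine functions of $\mathbf Y^{(\ell)}_n:=(Y^{(\ell)}_{j,Q})_{j<n,\,Q}$, with nonnegative deterministic coefficients that do not depend on $\ell$.

We claim that $\mathbf Y^{(1)}_n\succeq\mathbf Y^{(2)}_n$ for all $n$. For $n=1$ the families are empty. If the claim holds for $n$, then Lemma \ref{L:Order}(2) gives
\[
\big(\mathbf Y^{(1)}_n,(Z^{(1)}_{n,Q})_Q\big)\succeq\big(\mathbf Y^{(2)}_n,(Z^{(2)}_{n,Q})_Q\big).
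\]
These variables are square integrable and independent of the noise after time $s_n$. Select finitely many of them and apply Theorem \ref{T:SDE} on $[s_n,s_{n+1}]$. The coordinates taken from $\mathbf Y_n$ are driven by the zero Brownian motion, and $Z_{n,Q}$ is driven by $B_Q/c$. For the correlation $f$, the entries of the covariance matrix are $0$ or
\[
\frac{1}{c^2h^d}\int|Q\cap(Q'+z)|\,f(\ud z).
\]
They are nonnegative and increase with $f$, and the matrix is diagonal under (H-2). So the hypotheses of Theorem \ref{T:SDE} hold. At time $s_{n+1}$ each $Z_{n,Q}$ has become $Y_{n,Q}$, which proves the claim for $n+1$.

Lemma \ref{L:Order}(2) now gives $(V_n^{(1)}(x))_{n,x}\succeq(V_n^{(2)}(x))_{n,x}$. Let $h\to0$. By Lemmas \ref{L:Conv} and \ref{L:Order}(1), $(u_1(t,x))_{t,x}\succeq(u_2(t,x))_{t,x}$. Lemma \ref{L:Order}(3) and Theorem \ref{T:WP} finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:CK}]
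Replacing $M$ by $-M$ if necessary, we may assume that the coefficients are nonnegative. A convex function between $\rho_2$ and $\rho_1$ vanishes at $0$ and lies between $0$ and a linear function, so it is a coefficient. Thus Theorem \ref{T:Main} applies in every case. It remains to check that $\prod_ig_i$, with each factor depending on its own block of variables, is in $C^{2,v}_p$. The growth condition is clear, and second derivatives within one block are nonnegative. A second derivative across two blocks is a nonnegative multiple of a product of two first derivatives of the same sign.
\end{proof}

\section{Stochastic comparison for correlated diffusions}\label{S:SDE}

\begin{proof}[Proof of Theorem \ref{T:SDE}]
In Steps 1 and 2 we assume that $\rho$ is smooth and that $\rho''$ has compact support.

\medskip{\bf\noindent Step 1.}
Let $X^z$ solve $\ud X_i=\rho(X_i)\,\ud B_i$ with $X(0)=z$, where $B$ has covariance matrix $\gamma$. For $g\in\calD_m$ put $v(t,z):=\E g(X^z(t))$. We show that $v(t,\cdot)\in\calD_m$.

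All derivatives of $\rho$ and $g$ of order at least one are bounded. By the classical differentiability of solutions in the initial point \cite[Chapter 5]{Friedman}, the $z$-derivatives of $v$ of each order at least one are continuous and bounded on $[0,T]\times\R^m$, and
\[
\partial_tv=\calL v,\qquad\calL:=\frac12\sum_{i,j}\gamma_{ij}\,\rho(z_i)\rho(z_j)\,D_iD_j .
\]
The coordinate $X^z_i$ depends on $z$ only through $z_i$. Its derivative $X_i'$ in $z_i$ is the stochastic exponential of $\int\rho'(X_i^z)\,\ud B_i$, so it is positive. Hence
\begin{align}\label{E:Off}
D_iD_jv(t,z)=\E\big[D_iD_jg(X^z(t))\,X_i'(t)X_j'(t)\big]\ge0\qquad\text{for $i\ne j$.}
\end{align}
Now fix $i$ and let $w:=D_i^2v$. Differentiating $\partial_tv=\calL v$ twice in $z_i$ gives
\begin{align}\label{E:Diag}
\partial_tw=\calL w+b\cdot\nabla w+qw+\rho''(z_i)\sum_{j\ne i}\gamma_{ij}\,\rho(z_j)\,D_iD_jv,
\end{align}
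where $b_j(z)=2\gamma_{ij}\rho'(z_i)\rho(z_j)$ and $q(z)=\gamma_{ii}\big((\rho')^2+\rho\rho''\big)(z_i)$. The last term of \eqref{E:Diag} vanishes if $\gamma$ is diagonal. By \eqref{E:Off}, it is nonnegative if $\rho$ is convex.

The drift $b$ is smooth with linear growth, so the diffusion $\xi$ with generator $\calL+b\cdot\nabla$ and $\xi_0=z$ does not explode. The functions $q$ and $w$ are bounded. By It\^o's formula and \eqref{E:Diag},
\[
\exp\Big(\int_0^sq(\xi_r)\,\ud r\Big)\,w(t-s,\xi_s),\qquad0\le s\le t,
\]
is a bounded supermartingale. Its final value is nonnegative because $w(0,\cdot)=D_i^2g\ge0$. Hence $w(t,z)\ge0$.

\medskip{\bf\noindent Step 2.}
Write $X=X^{(\ell)}$ and apply It\^o's formula to $v(t-s,X(s))$:
\begin{multline*}
\E g(X(t))-\E v(t,X(0))\\
=\frac12\,\E\int_0^t\sum_{i,j}\Big[\gamma^{(\ell)}_{ij}\rho_\ell(X_i)\rho_\ell(X_j)-\gamma_{ij}\rho(X_i)\rho(X_j)\Big](s)\;D_iD_jv(t-s,X(s))\,\ud s .
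\end{multline*}
By Step 1, the right side is nonnegative for $\ell=1$ and nonpositive for $\ell=2$. Since $v(t,\cdot)\in\calD_m$,
\[
\E g\big(X^{(1)}(t)\big)\ge\E v\big(t,X^{(1)}(0)\big)\ge\E v\big(t,X^{(2)}(0)\big)\ge\E g\big(X^{(2)}(t)\big).
\]

{\bf\noindent Step 3.}
For general $\rho$, keep $\rho$ on $[-n,n]$ and continue it by constants or, in the convex case, by the positive parts of supporting lines at $\pm n$. Mollify at scale $1/n$ to obtain $\rho^n\ge0$. Steps 1 and 2 apply to
\[
\rho_1\vee\rho^n\ \ge\ \rho^n\ \ge\ \rho_2\wedge\rho^n .
\]
The outer functions are uniformly Lipschitz and converge locally uniformly to $\rho_1$ and $\rho_2$. By Gronwall's lemma the corresponding solutions converge in $L^2(\Omega)$, and Lemma \ref{L:Order}(1) completes the proof.
\end{proof}

\begin{remark}\label{R:Gap}
The conclusion of Step 1 is asserted without our additional hypothesis in \cite[Section 4.3, Step 2]{CK20}, and the corresponding assertion is used in \cite[Section 2]{FJL18}. It is false in general. For $g(z)=z_1z_2$,
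\[
v(t,z)=z_1z_2+t\,\gamma_{12}\,\rho(z_1)\rho(z_2)+o(t).
\]
If $\gamma_{12}\rho(z_2)>0$ and $\rho$ is not convex, this is not convex in $z_1$ for small $t$. In \cite{CK20}, the inequality $F(U^{12})-F(U^2)-F(U^1)+F(U^0)\ge0$ is inferred from the ordering of four solutions. When all four differ in the same coordinate, the ordering does not imply it, since a nonlinear flow does not preserve the relation $U^0+U^{12}=U^1+U^2$.
\end{remark}

\section{Some counterexamples and the proof of Theorem \ref{T:Fail}}\label{S:Ex}

In this section $f$ is a continuous function and $\mu=u_0\,\ud x$, with $u_0\ge0$ bounded and Lipschitz. Then $M(\ud s,\ud y)=\ud B_y(s)\,\ud y$ for Brownian motions with $\ud\langle B_x,B_y\rangle=f(x-y)\,\ud s$. Let $U$ solve the equation without the Laplacian,
\[
U(t,x)=u_0(x)+\int_0^t\rho(U(s,x))\,\ud B_x(s).
\]
Given $x\ne y$, write $X_t=U(t,x)$, $Y_t=U(t,y)$ and
\begin{align}\label{E:K}
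K(t):=\Cov(X_t,Y_t)=f(x-y)\int_0^t\E[\rho(X_s)\rho(Y_s)]\,\ud s .
\end{align}
Any starting values $X_0,Y_0\ge0$ can be obtained by a choice of $u_0$.

\begin{lemma}\label{L:Fast}
Let $u^\epsilon$ solve \eqref{E:SHE} with coefficient $\rho$ and correlation $f/\epsilon$, or equivalently with coefficient $\rho/\sqrt\epsilon$ and correlation $f$. Then
\[
\lim_{\epsilon\to0}\E[u^\epsilon(\epsilon t,x)\,u^\epsilon(\epsilon t,y)]=u_0(x)u_0(y)+K(t).
\]
\end{lemma}

\begin{proof}
By Brownian scaling, $u^\epsilon(\epsilon\,\cdot,\cdot)$ has the law of the solution of
\[
v(t,x)=P_{\epsilon t}u_0(x)+\int_0^t\!\int G(\epsilon(t-s),x-y)\,\rho(v(s,y))\,M(\ud s,\ud y).
\]
We work on a bounded time interval, where $U$ and $v$ are bounded in $L^2(\Omega)$. The expected rate of quadratic variation of $U(\cdot,y)-U(\cdot,x)$ at time $s$ is at most
\[
2L^2f(0)\Norm{U(s,y)-U(s,x)}_2^2+C\big(f(0)-f(x-y)\big).
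\]
By Gronwall's lemma this is at most $\omega(x-y)^2$, where $\omega(z)^2:=C\big((|z|^2\wedge1)+f(0)-f(z)\big)$. Now subtract the equations for $v$ and $U$, and split
\[
\rho(v(s,y))\,\ud B_y-\rho(U(s,x))\,\ud B_x=\big[\rho(v(s,y))-\rho(U(s,y))\big]\ud B_y+\ud\big[U(s,y)-U(s,x)\big].
\]
Since $G$ has mass one, the isometry and Minkowski's inequality show that the function $H(t):=\sup_x\Norm{v(t,x)-U(t,x)}_2^2$ satisfies
\[
H(t)\le C\epsilon+3L^2f(0)\int_0^tH(s)\,\ud s+3\int_0^t\big(P_{\epsilon r}\omega(0)\big)^2\,\ud r .
\]
The function $\omega$ is bounded and continuous with $\omega(0)=0$, so the last integral tends to $0$. Gronwall's lemma gives $H(t)\to0$.
\end{proof}

To make comparison fail, it is therefore enough to find a larger coefficient or correlation for which $K(t)$ is strictly smaller.

\begin{example}[Failure under (S-1)]\label{Ex:S1}
Take $f(0)=1$, $f(x-y)>0$, $X_0=1/2$, $Y_0=2$ and
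\[
\rho_\lambda(z):=\lambda z(1-z)_++(z-1)_+,\qquad z\ge0,\ \lambda\ge1 .
\]
These coefficients are nonnegative and increase with $\lambda$. The process $X$ stays in $(0,1)$, and $Y_t=1+e^{B_y(t)-t/2}$. By \eqref{E:K}, $K(1)>0$ for $\lambda=1$. For general $\lambda$, $X$ has the law of $(\xi_{\lambda^2t})_t$, where $\xi$ is the solution for $\lambda=1$. The bounded martingale $\xi$ converges in $L^2(\Omega)$, so
\begin{align*}
K(1)&=\Cov(X_{1/\lambda},Y_{1/\lambda})+\Cov(X_1-X_{1/\lambda},Y_1)\\
&\le\sqrt{e^{1/\lambda}-1}+\sqrt{e-1}\,\Norm{\xi_{\lambda^2}-\xi_\lambda}_2\longrightarrow0\qquad\text{as $\lambda\to\infty$.}
\end{align*}
Thus $K(1)$ is strictly smaller for large $\lambda$ than for $\lambda=1$.
\end{example}

\begin{example}[Failure under (S-2)]\label{Ex:S2}
Take $\rho(z)=z(1-z)_+$ for $z\ge0$, and $u_0\equiv1/2$. The function $\Lambda(x):=\prod_i(1-|x_i|)_+$ is a correlation function. Let $f_\lambda(x):=e^{-|x|^2}+\lambda\Lambda(x)$, and choose $x,y$ with $\Lambda(x-y)=0$. For $\lambda=0$ we have $K(1)>0$. For general $\lambda$, the processes $X$ and $Y$ have the same law and stay in $(0,1)$, so
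\[
K(1)\le\int_0^1\E[\rho(X_s)^2]\,\ud s=\frac{\Var X_1}{f_\lambda(0)}\le\frac1{1+\lambda}.
\]
Thus $K(1)$ is strictly smaller for large $\lambda$ than for $\lambda=0$.
\end{example}

\begin{proof}[Proof of Theorem \ref{T:Fail}]
If $\rho$ changes sign, choose $\rho(X_0)\rho(Y_0)<0$ and $f_1=2f_2$ with $f_2(x-y)>0$. Since $K(t)=f(x-y)\rho(X_0)\rho(Y_0)\,t+o(t)$, comparison fails. In the remaining cases we may assume that $\rho\ge0$ and that $\rho$ is not convex.

Then $\rho$ exceeds its chord somewhere on an interval $[a,b]\subset\R_+$. Subtract from $\rho$ this chord and $\kappa(z-a)(b-z)$. For small $\kappa>0$, the difference has a positive maximum over $[a,b]$ at an interior point $z_0$. Hence $\rho(z_0)>0$ and, for suitable constants $p$ and $C$,
\begin{align}\label{E:Touch}
\rho(z)\le\rho(z_0)+p(z-z_0)-\kappa(z-z_0)^2+C(z-z_0)^4\qquad\text{for all $z$.}
\end{align}

\medskip{\bf\noindent Part (2).}
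Let $\ud\xi=\rho(\xi)\,\ud W$ and $\xi_0=z_0$, where $W$ is a standard Brownian motion. By \eqref{E:Touch},
$0\le\E\rho(\xi_s)\le\rho(z_0)-\kappa\rho(z_0)^2s+o(s)$.
So we can fix $t>0$ with
\begin{align}\label{E:Less}
\int_0^t\big(\E\rho(\xi_s)\big)^2\,\ud s<t\,\rho(z_0)^2 .
\end{align}
Take $u_0\equiv z_0$, $f_2=\eta e^{-|\cdot|^2}$ and $f_1=f_2+\Lambda$, with $\Lambda,x,y$ as in Example \ref{Ex:S2}. Then $f_1(x-y)=f_2(x-y)>0$. Let $\eta\to0$. For $f_1$, the pair $(B_x,B_y)$ is a planar standard Brownian motion plus $\sqrt\eta$ times a fixed independent Brownian pair. So $(X,Y)$ converges in $L^2(\Omega)$, uniformly on $[0,t]$, to two independent copies of $\xi$. For $f_2$, it converges to $(z_0,z_0)$. The integral in \eqref{E:K} therefore tends to the left side of \eqref{E:Less} for $f_1$, and to the right side for $f_2$. For small $\eta$, $K(t)$ is strictly smaller for $f_1$, and Lemma \ref{L:Fast} applies.

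\medskip{\bf\noindent Part (1).}
Normalize $f(0)=1$ and choose $x\ne y$ with $\gamma:=f(x-y)>0$. Let $I=(z_0-r,z_0+r)$ and $z_1=z_0+2r$. Let $\chi$ be the affine function that agrees with $\rho$ at the endpoints of $I$. By \eqref{E:Touch}, we can fix $r>0$ so small that $\chi(z_0)<\rho(z_0)$ and $\rho>0$ on $[z_0-r,z_1]$. Take $X_0=z_0$, $Y_0=z_1$ and the coefficient
\[
\rho_\lambda(z):=\rho(z)+\lambda\dist(z,\R\setminus I).
\]
Write $K_\lambda$ for the covariance \eqref{E:K}. Then
\begin{align}\label{E:K0}
K_0(t)=\gamma\,\rho(z_0)\rho(z_1)\,t+o(t).
\end{align}
Below, times are at most $1$ and constants do not depend on $\lambda$.

Put $\psi(z):=\dist(z,I)$. Let $\xi$ solve $\ud\xi=\rho_\lambda(\xi)\,\ud W$ from a deterministic point. The function $\psi^2$ vanishes on $I$, and $\rho_\lambda=\rho$ off $I$. The It\^o--Tanaka formula \cite[Chapter VI]{RY} therefore gives
\[
\E\psi(\xi_s)^2\le\psi(\xi_0)^2+C\int_0^s\big(1+\E\psi(\xi_{s'})^2\big)\,\ud s' .
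\]
Hence $\E\xi_s^2\le C(1+\xi_0^2)$ and $\E\psi(X_s)^2\le Cs$. By Tanaka's formula, the local times $\Theta^z$ of $X$ at time $1$ satisfy $\E\Theta^z\le\E|X_1-z_0|\le C$. The occupation formula and dominated convergence give
\[
\E\int_0^1(\rho_\lambda\one_I)(X_s)\,\ud s=\int_I\frac{\E\Theta^z}{\rho_\lambda(z)}\,\ud z\longrightarrow0\qquad\text{as $\lambda\to\infty$.}
\]
Since $\rho_\lambda\le\chi+2L\psi+\rho_\lambda\one_I$ and $\E\chi(X_s)=\chi(z_0)$, it follows that
\begin{align}\label{E:Occ}
\limsup_{\lambda\to\infty}\E\int_0^t\rho_\lambda(X_s)\,\ud s\le t\,\chi(z_0)+Ct^{3/2}.
\end{align}

Fix $\eta\in(0,r)$ with $(\rho(z_1)+L\eta)\chi(z_0)<\rho(z_1)\rho(z_0)$, and let $\tau$ be the first time at which $|Y-z_1|=\eta$. Up to $\tau$ the process $Y$ stays outside $I$. So $\bbP(\tau<t)\le\eta^{-6}\E|Y_{t\wedge\tau}-z_1|^6\le Ct^3$. By the strong Markov property and the second moment bound above, $\Norm{Y_t-Y_{t\wedge\tau}}_2^2\le C\,\bbP(\tau<t)\le Ct^3$. Therefore
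\[
K_\lambda(t)\le\Cov(X_t,Y_{t\wedge\tau})+Ct^{3/2}\le\gamma\,(\rho(z_1)+L\eta)\,\E\int_0^t\rho_\lambda(X_s)\,\ud s+Ct^{3/2}.
\]
Compare this with \eqref{E:K0}, using \eqref{E:Occ}. Choosing first $t$ small and then $\lambda$ large, we obtain $K_\lambda(t)<K_0(t)$. Lemma \ref{L:Fast} completes the proof.
\end{proof}

\begin{remark}
The Slepian inequality of \cite[Corollary 1.7]{CK20} fails even for a linear coefficient. Take $\rho(z)=z$, $u_0\equiv1$, $f_1(x)=e^{-|x|^2}$ and $f_2(x)=e^{-2|x|^2}$. For a single point it asserts that $\bbP(u_1(t,x)\le a)\ge\bbP(u_2(t,x)\le a)$ for all $a>0$. Both variables are nonnegative with mean one, so they would have the same law. But by the Feynman--Kac formula their second moments are $\E\exp\int_0^tf_\ell(\sqrt2\,W_s)\,\ud s$, with $W$ a standard Brownian motion in $\R^d$, and these differ.
\end{remark}

\end{document}
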